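\documentclass[12pt]{amsart}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[The $D_5$ family of cubic surfaces]{The $D_5$ family of cubic surfaces and\\ five points on a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo and van Geemen showed that a certain $5\times 5$ determinant defines a family of smooth marked cubic surfaces whose classifying map has degree two and is given by ten quintics. We give a short proof of this result. The double six and the smoothness follow from linear algebra in the ring $\CC^5$. The degree and the quintics are read off from the six points obtained by blowing down one half of the double six.
\end{abstract}

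\maketitle

To mark a smooth complex cubic surface is to choose six disjoint lines on it, in a given order. Colombo and van Geemen \cite{CvG} found a family $\cX$ of such surfaces over the complement $U\subset\PP^4$ of the reflection hyperplanes $x_i=\pm x_j$ of the root system $D_5$. Their main result has three parts.
\begin{itemize}
\item[(i)] For every $x\in U$, twelve explicit lines form a double six on $\cX_x$, and $\cX_x$ is smooth (\cite{CvG}, Theorem 2.8 and Lemma 2.10).
\item[(ii)] The classifying map has degree two, with covering involution $x_i\mapsto x_i^{-1}$ (\cite{CvG}, Lemma 5.3).
\item[(iii)] Its composition with the embedding of the moduli space in $\PP^9$ is given by the quintics $x_k(x_l^2-x_m^2)(x_i^2-x_j^2)$ (\cite{CvG}, Lemma 4.6).
\end{itemize}
We prove all three, in \ref{double six} and \ref{smooth}, in \ref{degree} and in \ref{quintics} respectively. We do not return to the applications to Chow groups.

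In \cite{CvG} the incidences of the lines are checked type by type, and smoothness is deduced from a study of the lines on singular cubics. The quintics are found from Naruki's cross ratios, the boundary divisors of the moduli space and the rank of a Jacobian at a chosen point. The degree is then obtained by solving the equations of a fibre.

Here a single congruence gives the incidences and a single derivative gives the smoothness. We then show, without parametrising the surface, that $\cX_x$ is the blow-up of $\PP^2$ in the five points $(1:x_i:x_i^2)$ and the point $(0:1:0)$. This makes (ii) visible: the covering involution exchanges the two tangents from the sixth point to the conic through the other five. Part (i) uses only linear algebra, and part (ii) only the textbook description of cubic surfaces as blow-ups. For (iii) we substitute the six points in Coble's formulas for the embedding.

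This normal form for six points is not new. It was used by Matsumoto and Terasoma (\cite{MT}, 2.1), and the corresponding double cover of the moduli space appears in the work of Sasaki and Yoshida (\cite{SY}, section 6); see also \cite{DGK}, section 3. What we add is its identification with the determinantal family. The use of sign changes is taken from \cite{CvG}, and the congruence (\ref{star}) is a form of the determinantal identity in \cite{CvG}, 2.6. The ideas behind the proof of smoothness are credited in \ref{del Pezzo}.

\section{The ring $\CC^n$}

\subsection{Powers}\label{powers}
Vectors in $\CC^n$ are multiplied coordinate by coordinate. We write $1=(1,\ldots,1)$ for the unit, $e_1,\ldots,e_n$ for the standard basis and $\langle\;\rangle$ for the linear span. If the coordinates of $y\in\CC^n$ are distinct, then $1,y,\ldots,y^{n-1}$ is a basis of $\CC^n$ (Vandermonde).

\subsection{Adjugates}
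Let $y^*$ be the vector with $j$-th coordinate $\prod_{k\neq j}y_k$, so that $yy^*=y_1\cdots y_n\cdot 1$. In terms of the elementary symmetric functions $\sigma_k$ of $y_1,\ldots,y_n$ one has $y^*=\sigma_{n-1}-\sigma_{n-2}y+\ldots+(-y)^{n-1}$. Therefore
\begin{equation}\label{star}
y^*\equiv(-y)^{n-1}\quad{\rm mod}\;\langle 1,y,\ldots,y^{n-2}\rangle .
\end{equation}
For $\ep\in\{\pm1\}^n$ the definition gives
\begin{equation}\label{sign}
(\ep y)^*=(\ep_1\cdots\ep_n)\,\ep y^*.
\end{equation}

\section{The family of cubic surfaces}

\subsection{The equation}\label{equation}
We fix a vector $x$ in $A:=\CC^5$ which represents a point of $U$, so the $x_i^2$ are distinct. Put
$$
P:=\langle 1,x^2,x^4\rangle,\qquad \omega(Y,Z):=\det(1,x^2,x^4,Y,Z).
$$
Then $\omega$ is a non-degenerate alternating form on the two dimensional space $A/P$. A quadratic polynomial has at most two roots, hence
\begin{equation}\label{three}
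\mbox{a non-zero vector in $P$ has at least three non-zero coordinates.}
\end{equation}
In particular any two of $e_1,\ldots,e_5$ are independent in $A/P$.

The determinant of \cite{CvG} is the non-zero cubic form
$$
F(X):=\omega(xX,X^2)=\sum_{i\neq j}x_i\,\omega(e_i,e_j)X_iX_j^2\qquad(X\in A).
$$
Since $x^2\in P$, we have $F(X+tx)=\omega(xX,X^2+2txX)=F(X)$. So $F=0$ is a cubic surface $\cX_x$ in $\PP(A/\langle x\rangle)$, the projectivised tangent space of $\PP^4$ at $x$. A permutation of the coordinates, applied to both $x$ and $X$, changes $F$ at most by a sign, and a sign change applied to both leaves $F$ as it is. Thus $W(D_5)$ acts on the family.

\subsection{Twelve lines}\label{lines}
We identify lines in $\PP(A/\langle x\rangle)$ with three dimensional subspaces of $A$ containing $x$. Two lines are skew exactly when their sum is $A$. For $\ep\in\{\pm1\}^5$ with $\ep_1\cdots\ep_5=1$ let
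$$
L_\ep:=\langle x,\ep,\ep x^2\rangle .
$$
For $i\leq5$ the sign vector $2e_i-1$ has a $+1$ in position $i$ only. We define
$$
\begin{array}{ll}
a_i:=L_{2e_i-1},\qquad\qquad & a_6:=\langle x,x^*,x^3\rangle,\\[3pt]
b_i:=\langle x,e_i,v_i\rangle, & b_6:=L_{(1,\ldots,1)}=\langle x,1,x^2\rangle ,
\end{array}
$$
where $v_i$ has $i$-th coordinate $0$ and $j$-th coordinate $x_j^3-\prod_{k\neq i,j}x_k$ for $j\neq i$.

These are the subspaces in \cite{CvG}, Theorem 2.8. In $a_6$ we replaced $x^{-1}$ by its multiple $x^*$, which also makes sense when a coordinate of $x$ vanishes.

\subsection{Theorem}\label{double six}
For every $x\in U$, the $a_i$ and $b_i$ are lines on $\cX_x$ which form a double six: the $a_i$ are pairwise skew, the $b_i$ are pairwise skew, and $b_i$ meets $a_j$ if and only if $i\neq j$.

\ts
Given $\ep$ as in \ref{lines}, put $y=\ep x$. The coordinates of $y$ are distinct and $\ep L_\ep=\langle 1,y,y^2\rangle$.

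\smallskip
{\it The $a_i$.} By (\ref{sign}) we have $\ep a_6=\langle y,y^*,y^3\rangle$, and by (\ref{star}) the vectors $1,y,y^2,y^3,y^*$ are a basis of $A$. So $L_\ep$ and $a_6$ are skew lines. They lie on $\cX_x$, because $X^2\in P$ for $X\in\langle\ep,\ep x^2\rangle$ and $xX\in P$ for $X\in a_6$. For $i<j\leq 5$, the space $a_i+a_j$ contains $e_i-e_j$ and $x_i^2e_i-x_j^2e_j$. Hence it contains $e_i,e_j$ and then also $1,x,x^2$. These five vectors span $A$ by \ref{powers}, so $a_i$ and $a_j$ are skew.

\smallskip
{\it The incidences.} We just saw that $b_6$ is skew to $a_6$. It meets $a_j$ for $j\leq5$, since both lie in $\langle 1,x,x^2,e_j\rangle$.

Now fix $i\leq5$ and let a bar denote deletion of the $i$-th coordinate, so $\bar v_i=\bar x^3-(\bar x)^*$. The product of the coordinates of $\bar\ep$ is $\ep_i$. Thus (\ref{sign}) and (\ref{star}), with $n=4$, give
$$
\bar\ep\,\bar v_i\,=\,\bar y^3-\ep_i(\bar y)^*\,\equiv\,(1+\ep_i)\,\bar y^3
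\quad{\rm mod}\;\langle 1,\bar y,\bar y^2\rangle=\bar\ep\,\bar L_\ep .
$$
As $e_i\in b_i$, it follows that
\begin{equation}\label{rule}
b_i+L_\ep=A\quad\Longleftrightarrow\quad \ep_i=1.
\end{equation}
So $b_i$ is a line, it is skew to $a_i$, and it meets the other $a_j$ with $j\leq 5$. It meets $a_6$ as well: deleting the $i$-th coordinate of $x_ix^3-x^*$ leaves $x_i\bar v_i$, hence
\begin{equation}\label{point}
a_6\cap b_i=\langle x,\;x_ix^3-x^*\rangle .
\end{equation}

\smallskip
{\it The $b_i$.} Each $b_i$ meets five disjoint lines of the cubic $\cX_x$, so it lies on $\cX_x$. Let $i\neq j$. Then $b_i\neq b_j$, since only the first meets $a_j$. Suppose they had a common point. Four of the $a_k$ meet both lines, and at most one of them passes through that point. The other three would lie in the plane of $b_i$ and $b_j$, which is impossible for skew lines.
\qed

\subsection{Lemma}\label{smooth}
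For every $x\in U$ the surface $\cX_x$ is smooth.

\ts
Let $F(X)=0$ with $X\notin\langle x\rangle$. We have to show that $dF_X\neq0$.

Suppose first that $xX$ and $X^2$ both lie in $P$, say $xX=r(x^2)$ and $X^2=q(x^2)$ with $r,q$ of degree at most two. The polynomial $r(t)^2-tq(t)$ has degree at most four and has the five roots $x_i^2$, so $r^2=tq$. This forces $r=ct$ and $q=c^2t$ for a constant $c$. Then $(X-cx)^2=0$, so $X=cx$, which we excluded.

As $\omega(xX,X^2)=0$, we can therefore write
$$
xX\equiv\alpha w,\qquad X^2\equiv\beta w\qquad{\rm mod}\;P,
$$
with $w\notin P$ and $(\alpha,\beta)\neq(0,0)$. The non-zero vector $Z:=\beta x-2\alpha X$ satisfies
$$
dF_X(Y)=\omega(xY,X^2)+\omega(xX,2XY)=\omega(ZY,w).
$$
Moreover $Z^2\equiv-4\alpha\beta\,xX+4\alpha^2X^2\equiv 0$ mod $P$, so by (\ref{three}) at least three of the $Z_i$ are non-zero. On the other hand $\omega(e_i,w)=0$ for at most one $i$. Hence $dF_X(e_i)=Z_i\,\omega(e_i,w)\neq0$ for some $i$.
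\qed

\subsection{Remark}\label{del Pezzo}
The condition $X^2\in P$ defines a quartic del Pezzo surface in $\PP(A)$, and $\cX_x$ is its projection from the point $x$. This classical construction of cubic surfaces (cf.\ \cite{EJ1}, section 2) suggested the proof above. For the description of quartic del Pezzo surfaces inside an algebra of dimension five, see \cite{Sk}.

\subsection{The other fifteen lines}
The remaining lines of a smooth cubic with a double six are the $c_{ij}$, where $c_{ij}$ meets $a_k$ and $b_k$ exactly for $k\in\{i,j\}$. By (\ref{rule}), for $i,j\leq5$ the line $c_{ij}$ is the $L_\ep$ with $\ep_k=-1$ exactly for $k=i,j$.

For $c_{i6}$, change the sign of one coordinate other than the $i$-th, in both $x$ and $X$. By (\ref{sign}) this turns the formula for $b_i$ into the inverse image in $A$ of $\langle\bar x,\bar x^3+(\bar x)^*\rangle$, which is therefore a line on $\cX_x$. It meets $b_6$ by (\ref{star}), it meets $a_6$ in $x_ix^3+x^*$ and it meets $b_i$ in $e_i$. So it is $c_{i6}$. In particular all 27 lines are rational over $U$.

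\section{The classifying map}

\subsection{Blowing down}\label{blow down}
We recall some standard facts (\cite{Be}, Chapter IV; \cite{Ha}, V.4). A marking $a_1,\ldots,a_6$ of a smooth cubic surface $S$ extends to a unique double six. We will blow down its {\it second} half $b_1,\ldots,b_6$. This gives six points $p_1,\ldots,p_6\in\PP^2$, no three on a line and not all on a conic. In this way the moduli space $\cM^m$ of smooth marked cubic surfaces is identified with the space of such sextuples modulo projectivities, which is irreducible of dimension four.

The line $a_6$ maps isomorphically onto the conic $K$ through $p_1,\ldots,p_5$. Linear forms on the $\PP^3$ containing $S$ correspond linearly to cubic forms on $\PP^2$ vanishing in the six points. Those which vanish on $a_6$ correspond to the products of the equation of $K$ with a linear form $\ell$ such that $\ell(p_6)=0$. Such a form vanishes on $b_i$, for $i\leq5$, exactly when $\ell(p_i)=0$.

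By \ref{double six} and \ref{smooth}, the family $\cX$ with the lines $a_1,\ldots,a_6$ defines a classifying morphism
$$
\Phi_\cX:U\longrightarrow\cM^m .
$$

\subsection{Proposition}\label{six points}
For every $x\in U$, the six points of $\cX_x$ are, in suitable coordinates $(z_0:z_1:z_2)$,
$$
p_i=(1:x_i:x_i^2)\quad(i\leq5),\qquad p_6=(0:1:0).
$$

\ts
Parametrise $a_6$ by $t\mapsto tx^3-x^*$, and choose the coordinates on $\PP^2$ in which $a_6\rightarrow K$ is $t\mapsto(1:t:t^2)$. By (\ref{point}), the points $p_1,\ldots,p_5$ are as stated.

To locate $p_6$, let $\lambda$ be a non-zero linear form on $A$ which vanishes on $1,x^2,x^4,x^6$, so $\lambda(x^8)\neq0$. The forms $\lambda(xX)$ and $\lambda(x^3X)$ vanish on $a_6$, because $xa_6\subset P$. They are independent, as one sees by taking $X=x^5$ and $X=x^7$. Thus they correspond to independent linear forms $\ell_0$ and $\ell_1$ which vanish in $p_6$.

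The vector $\bar x\bar v_i$ is $\bar x^4$ minus a constant, so $xb_i\subset P+\langle e_i\rangle$. Hence $\lambda((x^2-x_i^2)xX)$ vanishes on $b_i$, which means that $\ell_1-x_i^2\ell_0$ vanishes in $p_i$. The polynomial
$$
\ell_1(1,t,t^2)-t^2\ell_0(1,t,t^2)
$$
has degree at most four and has the five roots $x_i$, so it is zero. Comparing degrees we find $\ell_0=cz_0$ and $\ell_1=cz_2$ with $c\neq0$. Therefore $p_6=(0:1:0)$.
\qed

\subsection{Theorem}\label{degree}
The map $\Phi_\cX$ is dominant of degree two. If no coordinate of $x\in U$ vanishes, the fibre through $x$ consists of the two distinct points $x$ and $\iota(x):=(x_1^{-1}:\ldots:x_5^{-1})$. Otherwise it consists of $x$ alone.

\ts
Consider the points $p_i$ and the conic $K$ of $\cX_x$. By \ref{six points}, a point $x'$ lies in the same fibre exactly when there are coordinates in which $p_i=(1:x_i':x_i'^2)$ and $p_6=(0:1:0)$. In such coordinates $K$ is the conic $\{(1:t':t'^2)\}$, and the coordinate systems in which $K$ has this form correspond to the isomorphisms $t':K\rightarrow\PP^1$.

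The point $(0:1:0)$ is the intersection of the tangents to $K$ at $t'=0$ and $t'=\infty$. So the condition on $p_6$ prescribes the zero and the pole of $t'$, up to order. If $t$ is the parameter with $t(p_i)=x_i$, the solutions are $t'=ct$ and $t'=c/t$ with $c\in\CC^*$. Since $x'_i=t'(p_i)$, the first gives $x'=x$. The second gives $x'=\iota(x)$, and is possible exactly when no $x_i$ is zero.

Finally $\iota(x)\neq x$ because the $x_i^2$ are not all equal, and $\Phi_\cX$ is dominant because its fibres are finite and $\dim U=\dim\cM^m$.
\qed

\section{The quintics}

\subsection{Coble's covariants}\label{Coble}
For six vectors in $\CC^3$, let $|ijk|$ be the determinant of the three vectors with these indices, and let $D$ be the $6\times6$ determinant of the values of the quadratic monomials. Coble's covariants are the expressions
$$
|ijn|\,|klm|\,D,\qquad\qquad |ikl|\,|jkl|\,|kmn|\,|lmn|\,|mij|\,|nij|,
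$$
with $\{i,j,k,l,m,n\}=\{1,\ldots,6\}$. Up to sign there are $10+30$ of them, and by their symmetries each can be written with $n=6$.

They span a ten dimensional space and define an embedding $\phi:\cM^m\rightarrow\PP^9$. A change of marking by an element of $W(E_6)$ changes $\phi$ by a projectivity (\cite{Co}; \cite{CGL}, Corollary 5.9; see also \cite{EJ2}, section 2). In particular it does not matter which half of the double six is blown down. This is the embedding by the sections of the line bundle $\cL$ of Allcock and Freitag which is used in \cite{CvG} (see \cite{AF}, \cite{vG} and \cite{CGL}, section 5). These facts do not involve the family $\cX$, and we use them only here.

\subsection{Proposition}\label{quintics}
The map $\phi\circ\Phi_\cX:U\rightarrow\PP^9$ is given by the ten dimensional space $V$ spanned by the quintics
$$
x_k(x_l^2-x_m^2)(x_i^2-x_j^2),\qquad\{i,j,k,l,m\}=\{1,\ldots,5\}.
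$$
It has degree two onto its image, with covering involution $\iota$.

\ts
Let $\Delta:=\prod_{i<j}(x_i-x_j)$. For the vectors $(1,x_i,x_i^2)$ and $(0,1,0)$ of \ref{six points}, and $i,j,k\leq5$, we have up to sign
$$
|ijk|=(x_i-x_j)(x_j-x_k)(x_k-x_i),\qquad |ij6|=x_i^2-x_j^2,\qquad D=\Delta.
$$
For the last equality, replace the monomial $z_1^2$ by $z_1^2-z_0z_2$, which takes the values $0,\ldots,0,1$, and a Vandermonde determinant remains. So the two covariants in \ref{Coble}, with $n=6$, are $\pm\Delta$ times
$$
\begin{array}{l}
(x_i^2-x_j^2)(x_k-x_l)(x_l-x_m)(x_m-x_k),\\[3pt]
(x_i^2-x_j^2)(x_k-x_l)(x_l+x_m)(x_m+x_k).
\end{array}
$$
We drop the common factor $\Delta$, which has no zeros on $U$.

Fix $\{i,j\}$, let $f_k:=x_k(x_l^2-x_m^2)(x_i^2-x_j^2)$, and define $f_l,f_m$ by permuting $k,l,m$ cyclically. The first product expands to $f_k+f_l+f_m$. Replacing $x_m$ by $-x_m$ shows that the second is $\pm(f_k+f_l-f_m)$. As $k,l,m$ run through their permutations, these sums span $\langle f_k,f_l,f_m\rangle$. Hence the covariants span $V$.

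For fixed $k$ there are three quintics up to sign. They satisfy a single linear relation, coming from $(a-b)(c-d)+(b-c)(a-d)+(c-a)(b-d)=0$. They are odd in $x_k$ and even in the other variables, so $\dim V=5\cdot2=10$. The last assertion follows from \ref{degree}, since $\phi$ is an embedding.
\qed

\end{document}
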